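\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\ka}{\kappa}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\one}[1]{\Big\langle #1\Big\rangle}
\newcommand{\two}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\begin{document}

\title[A short proof of the integral formulas]
{A short proof of the integral formulas for quantum isomonodromic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Nagoya showed that the quantized Hamiltonian systems of Fuji, Suzuki and
Tsuda have polynomial solutions of every degree whose coefficients are
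hypergeometric integrals. We give a short and self-contained proof of this
theorem, for all ranks and any number of time variables. The integrand is kept
in product form, and the theorem is reduced to one identity between rational
functions, which follows from a telescoping sum.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\ge 2$ and $N\ge 1$ be integers, and put $r=L-1$. This paper concerns the
Schr\"odinger system
\begin{equation}\label{eq Sch}
\ka\frac{\partial}{\partial z_i}\Psi({\bf q},{\bf z})=H_i\Psi({\bf q},{\bf z})
\qquad(1\le i\le N)
\end{equation}
in the variables ${\bf q}=(q_n^{(j)})_{1\le n\le r,\,1\le j\le N}$ and
${\bf z}=(z_1,\dots,z_N)$. Here $\ka\in\C\setminus\{0\}$, the $z_j$ are distinct
points of $\C\setminus\{0,1\}$, and the $H_i$ are the differential operators in
${\bf q}$ recalled in Definition \ref{def H}.

The classical counterpart of \eqref{eq Sch} is an isomonodromic Hamiltonian
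system due to K.~Fuji and T.~Suzuki \cite{FS}, \cite{S} ($N=1$) and to T.~Tsuda
\cite{T2} ($N\ge1$). Y.~Yamada \cite{Y} proposed the quantum system with $N=1$
as an equation for instanton partition functions. H.~Nagoya found hypergeometric
solutions of \eqref{eq Sch}, first for $L=2$, $N=1$ \cite{N1} and then in general
\cite{N2}. They are built from the rational forms which T.~Tsuda \cite{T1} had
used for particular solutions of the classical system.

To state the result, we call an $r$-tuple of variables $s=(s_1,\dots,s_r)$ a
\emph{string}, and we set $s_0=1$ for every string. Let
\begin{equation}\label{eq F}
F(s)=\frac{1}{s_r}\prod_{m=1}^r\frac{1}{s_{m-1}-s_m}
-\sum_{j=1}^N\sum_{n=1}^r\frac{q_n^{(j)}}{s_r(1-z_js_r)}
\prod_{m\ne n}\frac{1}{s_{m-1}-s_m}.
\end{equation}
The integration variables are $M$ strings ${\bf t}=(t^{(1)},\dots,t^{(M)})$. The
$n$-th factor of the group $\mathfrak S_M^{\,r}$ permutes
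$t_n^{(1)},\dots,t_n^{(M)}$, and $\Sym$ denotes the sum over this group. The
main theorem of \cite{N2}, Theorem 4.3 there, is the following.

\begin{thm}[Nagoya]\label{thm intro}
Let $M\ge 2$ be an integer. Suppose that $\ka_0-\sum_{j=1}^N\theta_j=M$ and
$\ka_n=1$ for $2\le n\le r$. Put $\alpha_n=e_{n+1}-e_n+1$ with $e_L=e_0$,
$\beta_j=-\theta_j$, $\gamma=\ka_1+M-1$, and
\begin{align}
U({\bf t})={}&\prod_{n=1}^{r}\prod_{a<b}\big(t_n^{(a)}-t_n^{(b)}\big)^{2/\ka}
\prod_{n=1}^{r-1}\prod_{a,b=1}^M\big(t_n^{(a)}-t_{n+1}^{(b)}\big)^{-1/\ka}
\label{eq U intro}\\
&\times\prod_{a=1}^M\bigg\{\big(1-t_1^{(a)}\big)^{-\gamma/\ka}
\prod_{n=1}^r\big(t_n^{(a)}\big)^{\alpha_n/\ka}
\prod_{j=1}^N\big(1-z_jt_r^{(a)}\big)^{-\beta_j/\ka}\bigg\}.\nonumber
\end{align}
Then, for every twisted cycle $\Delta$, the function
\begin{equation}\label{eq Psi}
\Psi_M({\bf q},{\bf z})=\int_\Delta U({\bf t})
\Sym\bigg[\prod_{a=1}^MF(t^{(a)})\bigg]\,d{\bf t}
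\end{equation}
satisfies \eqref{eq Sch}.
\end{thm}
\noindent(See Theorem \ref{thm main}, and Theorem \ref{thm one} for $M=1$.)

\medskip

The only earlier proof that we know is the one in \cite{N2}. It expands $\Psi_M$
in monomials of ${\bf q}$, derives the Pfaffian system for the coefficients, and
compares it with the matrix of $H_i$. The interaction between two strings is
evaluated in four lemmas \cite[Lemmas 4.4--4.7]{N2}, according to the terms of
\eqref{eq F} which the strings carry, with the help of two inductions along the
strings.

We do not expand the product $\prod_aF(t^{(a)})$. Since $H_i$ has order two, it
changes at most two factors at a time. The terms which change one factor are
logarithmic derivatives of the function $U$ for $M=1$. The terms which change two
factors are cancelled by a single identity, Lemma \ref{lem exchange}. This lemma
treats an arbitrary affine function of the second string, so that no case
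distinction between the terms of \eqref{eq F} arises. Its proof exchanges whole
initial segments of the two strings, after which the sum telescopes.

Two ideas are taken from \cite{N2}. Our coboundary \eqref{eq E} is a generating
function of the coboundaries used there, and the exchange of variables between
two strings under $\Sym$ is also the basic tool of that paper. Symmetrized
rational functions of this type are familiar from the integral solutions of the
Knizhnik--Zamolodchikov equations \cite{Ma}, \cite{SV}. We use no result of these
works; the proof needs only the Leibniz rule, partial fractions and Stokes'
theorem.

Section 2 recalls the Hamiltonians and regroups their terms. Section 3 applies
them to the product $\prod_aF(t^{(a)})$. Section 4 proves the integral formulas.

\begin{re}
We quote \cite{N2} by the numbering of its arXiv version. The factor $1/s_r$ of
\eqref{eq F} is present there in Theorem 1.2, in (4.1) and in the proofs of
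Lemmas 4.4--4.7. Its omission from Definition 4.2 is a misprint, whose effect
would be to shift $\alpha_r$ by $\ka$.

If $\Delta$ is skew-symmetric, then all terms of $\Sym$ in \eqref{eq Psi} have
the same integral, and $\Sym$ may be dropped. This gives the form of the result
stated in \cite[Theorem 1.2]{N2}.
\end{re}

\section{Hamiltonian}

Let $e_n,\ka_n$ ($0\le n\le r$) and $\theta_j$ ($1\le j\le N$) be complex
numbers. For $1\le n\le r$ and $1\le j\le N$, put
$p_n^{(j)}=\partial/\partial q_n^{(j)}$ and
\begin{gather*}
q_0^{(j)}=\theta_j+\sum_{m=1}^rq_m^{(j)}p_m^{(j)},\qquad
p_n^{(0)}=\ka_n+\sum_{k=1}^Nq_n^{(k)}p_n^{(k)},\\
q_0^{(0)}=\ka_0-\sum_{k=1}^N\theta_k-\sum_{k=1}^N\sum_{m=1}^rq_m^{(k)}p_m^{(k)},
\qquad p_0^{(j)}=q_n^{(0)}=p_0^{(0)}=-1.
\end{gather*}

\begin{dfn}[{\cite[Definition 2.1]{N2}}]\label{def H}
For $1\le i\le N$, the operator $H_i$ is given by
\begin{align*}
z_iH_i={}&\sum_{n=0}^re_nq_n^{(i)}p_n^{(i)}
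+\theta_i\Big(e_0+\ka_0-\sum_{j=1}^N\theta_j\Big)\\
&+\sum_{j=0}^N\sum_{0\le m<n\le r}q_m^{(i)}p_m^{(j)}q_n^{(j)}p_n^{(i)}
+\frac1{z_i-1}\sum_{m,n=0}^rq_m^{(i)}p_m^{(0)}q_n^{(0)}p_n^{(i)}\\
&+\sum_{\substack{j=1\\ j\ne i}}^N\frac{z_j}{z_i-z_j}
\Big(\sum_{m,n=0}^rq_m^{(i)}p_n^{(i)}q_n^{(j)}p_m^{(j)}-\theta_i\theta_j\Big).
\end{align*}
\end{dfn}

From now on we assume that $\ka_0-\sum_{j=1}^N\theta_j=M$ is a positive integer.
We fix $i$ and write $q_n=q_n^{(i)}$, $p_n=p_n^{(i)}$. Unless another range is
shown, the indices $m,n$ lie in $\{1,\dots,r\}$. Put
$X_n^{(j)}=p_n-p_n^{(j)}$ and
\[
R_n=\frac1{z_i-1}\Big(M-\sum_{j=1}^N\sum_mq_m^{(j)}p_m^{(j)}+\sum_mp_m\Big)
+\sum_{m>n}p_m\qquad(0\le n\le r).
\]

\begin{prop}\label{prop H}
We have $z_iH_i=H^{\rm I}+H^{\rm II}+H^{\rm III}+H^{\rm IV}$, where
\begin{align*}
H^{\rm I}&=\theta_iM+\sum_n(e_n-e_0)q_np_n,\\
H^{\rm II}&=\Big(\theta_i+\sum_nq_np_n\Big)
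\Big(R_0-\sum_{j=1}^N\sum_mq_m^{(j)}p_m\Big),\\
H^{\rm III}&=-\sum_nq_n\Big(\ka_n+\sum_{j=1}^Nq_n^{(j)}p_n^{(j)}\Big)R_n
+\sum_{j=1}^N\sum_{n<m}q_nq_m^{(j)}p_n^{(j)}p_m,\\
H^{\rm IV}&=\sum_{\substack{j=1\\ j\ne i}}^N\frac{z_j}{z_i-z_j}
\Big(\sum_n\big(\theta_jq_n-\theta_iq_n^{(j)}\big)X_n^{(j)}
-\sum_{m,n}q_nq_m^{(j)}X_n^{(j)}X_m^{(j)}\Big).
\end{align*}
\end{prop}

\begin{proof}
The first line in Definition \ref{def H} is $H^{\rm I}$. In the second line, the
terms with an upper index $0$ add up to $-\sum_{n=0}^rq_n^{(i)}p_n^{(0)}R_n$.
These are the terms of $H^{\rm II}+H^{\rm III}$ which contain $R_0,\dots,R_r$.
The terms with $j\ge1$ give the rest of $H^{\rm II}$ when $m=0$, and the rest of
$H^{\rm III}$ when $m\ge1$. In the third line $\theta_i\theta_j$ cancels. What
remains in the parentheses is
\[
\sum_n\big(\theta_jq_n-\theta_iq_n^{(j)}\big)\big(p_n-p_n^{(j)}\big)
+\sum_{m,n}q_nq_m^{(j)}
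\big(p_np_m^{(j)}-p_np_m-p_n^{(j)}p_m^{(j)}+p_n^{(j)}p_m\big),
\]
which gives $H^{\rm IV}$.
\end{proof}

\section{Schr\"odinger system}

We now evaluate the right hand side of \eqref{eq Sch} on the product
$\Phi=\prod_{a=1}^MF(t^{(a)})$. The letters $s,t$ denote strings, and a function
of one string is evaluated at $s$ when no argument is shown. Put
\begin{gather*}
w=\frac1{s_r}\prod_n\frac1{s_{n-1}-s_n},\qquad g_n=(s_n-s_{n-1})w,\qquad
\xi_n=\sum_{m\ge n}s_m\frac{\partial}{\partial s_m},\\
y_j=\frac1{1-z_js_r},\qquad P_j=\sum_n(s_n-s_{n-1})q_n^{(j)}\qquad(1\le j\le N).
\end{gather*}
We also put $z_0=0$, $y_0=P_0=1$ and $F_n=q_ny_ig_n$. Then
\[
F=w\sum_{j=0}^Ny_jP_j,\qquad \sum_nF_n=wy_iP_i,
\]
and
\begin{equation}\label{eq y}
y_i-y_j=(z_i-z_j)s_ry_iy_j\qquad(0\le j\le N).
\end{equation}
For $0\le j\le N$ we shall need the function
\begin{align}
Y_j&=y_i(s)y_i(t)\big(1+z_j(z_i-z_j)s_rt_r\,y_j(s)y_j(t)\big)\label{eq Y}\\
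&=\frac{s_r\,y_i(s)y_j(t)-t_r\,y_i(t)y_j(s)}{s_r-t_r}.\nonumber
\end{align}
The two expressions agree, since each of them is
$1-z_j(s_r+t_r)+z_iz_js_rt_r$ times $y_i(s)y_i(t)y_j(s)y_j(t)$.

For a function $f$ of one string and a function $G$ of two strings, we write
\[
\langle f\rangle=\sum_af(t^{(a)})\prod_{c\ne a}F(t^{(c)}),\qquad
\langle\!\langle G\rangle\!\rangle
=\sum_{a\ne b}G(t^{(a)},t^{(b)})\prod_{c\ne a,b}F(t^{(c)}),
\]
where the second sum is over ordered pairs.

\begin{prop}\label{prop action}
We have $z_iH_i\Phi=\langle A\rangle+\langle\!\langle B\rangle\!\rangle$, where
\begin{align*}
A(s)&=-\theta_iz_is_ry_iF+\sum_n\Big(e_n-e_0-1+\frac{\ka_ns_n}{s_n-s_{n-1}}
+\sum_{j=1}^N\theta_jz_js_ry_j\Big)F_n,\\
B(s,t)&=w(s)\sum_nq_ng_n(t)\sum_{j=0}^N
\Big(y_i(s)y_j(t)\,\xi_nP_j(s)-Y_jP_j(s)\Big).
\end{align*}
\end{prop}

\begin{proof}
Clearly $M\Phi=\langle F\rangle$. Since $p_n^{(j)}F=y_jg_n$ for $1\le j\le N$,
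the Leibniz rule gives
\begin{equation}\label{eq Leibniz}
p_n^{(j)}\Phi=\langle y_jg_n\rangle,\qquad
p_n^{(j)}\langle f\rangle=\langle p_n^{(j)}f\rangle
+\langle\!\langle f(s)\,y_j(t)g_n(t)\rangle\!\rangle.
\end{equation}
By $\sum_{m>n}g_m=(s_r-s_n)w$ and \eqref{eq y}, it follows that
\begin{align*}
R_n\Phi&=\one{\frac{1+(s_r-1)y_i}{z_i-1}\,w+(s_r-s_n)y_iw}
=-\langle s_ny_iw\rangle\qquad(0\le n\le r),\\
X_n^{(j)}\Phi&=(z_i-z_j)\langle s_ry_iy_jg_n\rangle.
\end{align*}
We insert these in Proposition \ref{prop H} and use \eqref{eq Leibniz} once more:
\begin{align*}
H^{\rm I}\Phi={}&\one{\theta_iF+\sum_n(e_n-e_0)F_n},\\
H^{\rm II}\Phi={}&-\one{\theta_iy_iw\sum_{j=0}^NP_j+\sum_nF_n}
-\two{w(s)\sum_nq_ng_n(t)\sum_{j=0}^Ny_i(s)y_i(t)P_j(s)},\\
H^{\rm III}\Phi={}&\one{\sum_n\frac{\ka_ns_n}{s_n-s_{n-1}}F_n}
+\two{w(s)\sum_nq_ng_n(t)\sum_{j=0}^Ny_i(s)y_j(t)\,\xi_nP_j(s)},\\
H^{\rm IV}\Phi={}&\one{\sum_{j=1}^Nz_js_ry_iy_jw\,(\theta_jP_i-\theta_iP_j)}\\
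&-\two{w(s)\sum_nq_ng_n(t)\sum_{j=0}^N\big(Y_j-y_i(s)y_i(t)\big)P_j(s)}.
\end{align*}
For $H^{\rm III}$ we used $\xi_nP_0=0$ and
$\xi_nP_j=s_nq_n^{(j)}+\sum_{m>n}(s_m-s_{m-1})q_m^{(j)}$ ($j\ge1$). For
$H^{\rm IV}$ we used the first expression in \eqref{eq Y}; the terms added for
$j=0$ and $j=i$ are zero.

The double brackets add up to $\langle\!\langle B\rangle\!\rangle$. The single
brackets add up to $\langle A\rangle$, because \eqref{eq y} gives
\[
\theta_iw\sum_{j=0}^N\big(y_j-y_i-z_js_ry_iy_j\big)P_j=-\theta_iz_is_ry_iF.
\qedhere
\]
\end{proof}

\section{Integral formula}

Put $\alpha_n=e_{n+1}-e_n+\ka_{n+1}$, where $e_L=e_0$ and $\ka_L=1$, and let
\[
u(s)=\prod_ns_n^{\alpha_n}(s_{n-1}-s_n)^{-\ka_n}
\prod_{j=1}^N(1-z_js_r)^{\theta_j},\qquad
K(s,t)=\prod_n\frac{(s_n-t_n)^2}{(s_{n-1}-t_n)(t_{n-1}-s_n)}.
\]
Note that $K(s,t)=K(t,s)$. For any $M\ge1$ we define $\Psi_M$ by \eqref{eq Psi},
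with
\begin{equation}\label{eq U}
U=\prod_au(t^{(a)})^{1/\ka}\prod_{a<b}K(t^{(a)},t^{(b)})^{1/\ka}.
\end{equation}
When $\ka_n=1$ for $2\le n\le r$, this is \eqref{eq U intro} up to a constant
factor depending on the branch. Indeed, the factors $t_n^{(a)}-t_{n+1}^{(b)}$
come from $u$ if $a=b$ and from $K$ if $a\ne b$. The factor $1-t_1^{(a)}$ occurs
in $u(t^{(a)})$ and in $M-1$ of the functions $K$, which accounts for
$\gamma=\ka_1+M-1$.

Let $T\subset\C^{rM}$ be the complement of the hyperplanes defined by the linear
factors in \eqref{eq U}. As in \cite{N2}, a twisted cycle is an element
$\Delta\in H_{rM}(T,\mathcal S^*)$, where $\mathcal S^*$ is the local system
spanned by the branches of $U$, and $\Delta$ is continued along with ${\bf z}$.
For any of the variables $x=z_i,\,t_n^{(a)}$, put
\[
\nabla_xf=\ka\,U^{-1}\frac{\partial}{\partial x}(Uf).
\]
If $f$ is rational and holomorphic on $T$, then differentiation under the
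integral sign and Stokes' theorem give
\[
\ka\frac{\partial}{\partial z_i}\int_\Delta Uf\,d{\bf t}
=\int_\Delta U\,\nabla_{z_i}f\,d{\bf t},\qquad
\int_\Delta U\,\nabla_{t_n^{(a)}}f\,d{\bf t}=0.
\]
A sum of such functions $\nabla_{t_n^{(a)}}f$ is called a \emph{coboundary}. Thus
it is enough to show that $z_i(\nabla_{z_i}-H_i)\Sym[\Phi]$ is a coboundary.

\subsection{The case of $M=1$}

The following is \cite[Theorem 4.1]{N2}. The identity \eqref{eq one} in its proof
does not involve $M$, and we shall use it again for $M\ge2$.

\begin{thm}\label{thm one}
Suppose that $\ka_0-\sum_{j=1}^N\theta_j=1$. Then $\Psi_1$ satisfies
\eqref{eq Sch}, for arbitrary $\ka_1,\dots,\ka_r$.
\end{thm}

\begin{proof}
Since $\sum_{m\ge n}\alpha_m-\sum_{m>n}\ka_m=e_0-e_n+1$, we have
\[
\xi_n\log u=e_0-e_n+1-\frac{\ka_ns_n}{s_n-s_{n-1}}
-\sum_{j=1}^N\theta_jz_js_ry_j,\qquad
z_i\frac{\partial\log u}{\partial z_i}=-\theta_iz_is_ry_i.
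\]
Hence $A=F\,z_i\,\partial\log u/\partial z_i-\sum_nF_n\,\xi_n\log u$. Next, $g_n$
is homogeneous of degree $-(r-n+1)$ in $s_n,\dots,s_r$, and
$\xi_ny_i=z_i\,\partial y_i/\partial z_i$. Therefore
\[
\sum_n\sum_{m\ge n}\frac{\partial(s_mF_n)}{\partial s_m}
=\sum_n(\xi_n+r-n+1)F_n=\sum_nq_ng_n\,\xi_ny_i
=z_i\frac{\partial F}{\partial z_i}.
\]
Together these give
\begin{equation}\label{eq one}
\ka z_i\frac{\partial F}{\partial z_i}+F\,z_i\frac{\partial\log u}{\partial z_i}-A
=\sum_n\sum_{m\ge n}\Big(\ka\frac{\partial}{\partial s_m}
+\frac{\partial\log u}{\partial s_m}\Big)(s_mF_n).
\end{equation}
For $M=1$, the left hand side is $z_i(\nabla_{z_i}-H_i)\Phi$ by Proposition
\ref{prop action}, and the right hand side is a coboundary.
\end{proof}

\subsection{The case of $M\ge2$}

For functions of two strings $s,t$, we write $G\equiv G'$ if $G$ and $G'$ have the
same symmetrization over the group $\mathfrak S_2^{\,r}$ generated by the
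exchanges $s_n\leftrightarrow t_n$. In that case
\begin{equation}\label{eq Sym}
\Sym\langle\!\langle G\rangle\!\rangle=\Sym\langle\!\langle G'\rangle\!\rangle,
\end{equation}
because the exchanges between $t^{(a)}$ and $t^{(b)}$ generate a subgroup of
$\mathfrak S_M^{\,r}$ which fixes all other strings.

\begin{thm}\label{thm main}
Suppose that $\ka_0-\sum_{j=1}^N\theta_j=M\ge2$ and $\ka_n=1$ for $2\le n\le r$.
Then $\Psi_M$ satisfies \eqref{eq Sch}.
\end{thm}

\begin{proof}
Consider the coboundary
\begin{equation}\label{eq E}
E=\sum_a\sum_n\sum_{m\ge n}\nabla_{t_m^{(a)}}
\Big(t_m^{(a)}F_n(t^{(a)})\prod_{c\ne a}F(t^{(c)})\Big).
\end{equation}
We compute it by means of \eqref{eq U}. The derivatives of the factors $K$
contribute $\langle\!\langle C\rangle\!\rangle$, where
\[
C(s,t)=\sum_nF_n(s)F(t)\,\xi_n\log K
=\sum_nq_n\sum_{j=0}^Ng_n(s)w(t)\,(\xi_n\log K)\,y_i(s)y_j(t)P_j(t).
\]
The other terms form the single bracket of the right hand side of \eqref{eq one}.
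As $K$ is independent of ${\bf z}$, the single bracket of the left hand side of
\eqref{eq one} is $z_i\nabla_{z_i}\Phi-\langle A\rangle$. So Proposition
\ref{prop action} yields
\begin{equation}\label{eq key}
z_i(\nabla_{z_i}-H_i)\Phi=E-\langle\!\langle B+C\rangle\!\rangle.
\end{equation}

Apply Lemma \ref{lem exchange} below to each term of $C$, with
$\phi(s_r,t_r)=y_i(s)y_j(t)$ and $P=P_j$. By the second expression in
\eqref{eq Y}, the result is $C\equiv-B$. Hence
$\Sym\langle\!\langle B+C\rangle\!\rangle=0$ by \eqref{eq Sym}.

Finally, the assumption on $\ka_2,\dots,\ka_r$ puts $U$ in the form
\eqref{eq U intro}, so that $T$ and $d\log U$ are invariant under
$\mathfrak S_M^{\,r}$. Consequently $\Sym$ commutes with $\nabla_{z_i}-H_i$ and
sends coboundaries to coboundaries. By \eqref{eq key},
$z_i(\nabla_{z_i}-H_i)\Sym[\Phi]$ is the coboundary $\Sym[E]$.
\end{proof}

\subsection{Lemma}

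It remains to prove the identity for two strings which was used above.

\begin{lem}\label{lem exchange}
Let $1\le n\le r$. Let $\phi$ be a rational function of two variables, and let
$P(s)$ be a polynomial of degree at most one in $s_1,\dots,s_r$. Then
\begin{multline*}
g_n(s)w(t)\,(\xi_n\log K)\,\phi(s_r,t_r)P(t)\\
\equiv w(s)g_n(t)\bigg(\frac{s_r\phi(s_r,t_r)-t_r\phi(t_r,s_r)}{s_r-t_r}\,P(s)
-\phi(s_r,t_r)\,\xi_nP(s)\bigg).
\end{multline*}
\end{lem}

\begin{proof}
For $n\le k\le r+1$, let $\sigma_k\in\mathfrak S_2^{\,r}$ exchange $s_m$ with
$t_m$ for all $m<k$. Put $h_m=s_m/(s_m-t_m)$ and, for $n<k\le r$,
\begin{align*}
\mu_n&=h_n-\frac{s_n}{s_n-t_{n-1}},&\lambda_n&=h_n,\\
\mu_k&=h_{k-1}-\frac{s_{k-1}}{s_{k-1}-t_k}+h_k-\frac{s_k}{s_k-t_{k-1}},
&\lambda_k&=h_k-h_{k-1},\\
\mu_{r+1}&=h_r,&\lambda_{r+1}&=1-h_r.
\end{align*}
The definition of $K$ shows that $\xi_n\log K=\sum_{k=n}^{r+1}\mu_k$. We claim that
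\begin{equation}\label{eq local}
\mu_k=\sigma_k(\lambda_k)\cdot\frac{\sigma_k\big(w(s)g_n(t)\big)}{g_n(s)w(t)}
\qquad(n\le k\le r+1).
\end{equation}
Indeed, $\sigma_k$ fixes $s_rt_r$ and every product $(s_{m-1}-s_m)(t_{m-1}-t_m)$
with $m\ne k$, so almost all factors of the quotient cancel. For $k=r+1$ the
quotient is $1$, and $\sigma_{r+1}(1-h_r)=h_r$. For $k\le r$, write
$(a,b,c,d)=(s_{k-1},t_{k-1},s_k,t_k)$. Then \eqref{eq local} reads
\begin{align*}
\frac c{c-d}-\frac c{c-b}&=\frac c{c-d}\cdot\frac{b-d}{b-c}&&(k=n),\\
\frac a{a-b}-\frac a{a-d}+\frac c{c-d}-\frac c{c-b}
&=\frac{ac-bd}{(a-b)(c-d)}\cdot\frac{(a-c)(b-d)}{(a-d)(b-c)}&&(k>n).
\end{align*}
The first identity is immediate. The second follows from
\[
a(c-d)(b-c)+c(a-b)(a-d)=(a-c)(ac-bd).
\]

Now split the left hand side of the lemma according to
$\xi_n\log K=\sum_k\mu_k$, and apply $\sigma_k$ to the $k$-th term. Since
$\sigma_k$ fixes $s_r$ and $t_r$ for $k\le r$, we see from \eqref{eq local} that
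the left hand side is equivalent to
\begin{equation}\label{eq swapped}
w(s)g_n(t)\Big(\phi(s_r,t_r)\sum_{k=n}^r\lambda_k\,\sigma_k\big(P(t)\big)
+(1-h_r)\phi(t_r,s_r)P(s)\Big).
\end{equation}
The sum over $k$ telescopes:
\[
\sum_{k=n}^r\lambda_k\,\sigma_k\big(P(t)\big)=h_rP(s)-\xi_nP(s).
\]
By linearity, it is enough to check this for $P(t)=t_l$ with $0\le l\le r$. Here
$\sigma_k(t_l)$ is $t_l$ for $k\le l$ and $s_l$ for $k>l$. So the sum is $h_rs_l$
if $l<n$, and it is $h_lt_l+(h_r-h_l)s_l=h_rs_l-s_l$ if $l\ge n$, as required.
Substituting in \eqref{eq swapped} gives the right hand side of the lemma.
\end{proof}

\end{document}
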